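\documentclass[10pt, a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\st}[1]{{}^{*}\!#1}

\title{Bresinsky's problem for monomial curves on toric fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of equations of the monomial curves lying on a fixed affine toric variety of dimension four. We prove that this number is bounded for Gorenstein curves, in any embedding dimension, unless the polytope of the variety is a combinatorial cube. We also prove that it is bounded in terms of the Cohen--Macaulay type whenever the polytope has a triangular facet, which is always the case in embedding dimension at most seven. An example with torsion shows that the cube is a true exception.
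\end{abstract}

\maketitle

\section*{Introduction}

A numerical semigroup $\A=\N a_1+\dots+\N a_r$ defines a monomial curve in affine $r$-space. The ideal $I_\A$ of this curve is generated by binomials, and we write $\rho(\A)$ for its minimal number of generators. The curve is Gorenstein exactly when $\A$ is symmetric, that is, of type one (\cite{Kunz}).

One has $\rho(\A)\le 3$ for $r=3$ (\cite{Herzog}), whereas $\rho(\A)$ is unbounded for $r=4$ (\cite{Br75a}). H.~Bresinsky proved that $\rho(\A)\le 5$ if $r=4$ and $\A$ is symmetric (\cite{Br75b}). The question whether $\rho(\A)$ is bounded for symmetric semigroups with a fixed number of generators is known as Bresinsky's problem; the survey \cite{MS} lists it as open for every $r\ge5$. The positive result recorded there for $r=5$ is also due to Bresinsky: $\rho(\A)\le 13$ if $\A$ is symmetric and $a_1+a_2=a_3+a_4$ (\cite{Br79}). For $r=4$ and arbitrary type $t$ one has $\rho(\A)\le 9t+4$ (\cite{Br88}), which K.~Chomicz has recently improved to $4t+5$ (\cite{Chomicz}).

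These bounds for $r=4$ and $r=5$ have a common feature. The generators satisfy $r-4$ prescribed linear relations, so the curve lies on a fixed affine toric variety of dimension four. The cone of such a variety is the cone over a $3$-polytope $P$, which is a tetrahedron in the first case and a square pyramid in the second. This leads to Bresinsky's problem for toric fourfolds: for which $P$ is the number of equations bounded?

We show that, for symmetric semigroups, the only possible exception is the cube. For bounded type, every edge of an exceptional polytope lies on a belt of three or four facets (Theorem \ref{Th main}). There is no restriction on $r$, and the fourfold need not be normal or Cohen--Macaulay. In particular, the type bounds $\rho(\A)$ when $r=5$, $6$ or $7$ and the generators satisfy, respectively, one, two or three independent relations of bounded size (Corollary \ref{Cor seven}). Our bounds depend on the prescribed relations and are not explicit. Thus we do not settle Bresinsky's problem in its unrestricted form, and we do not recover the constant $13$.

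The proof starts from the description of the minimal generators of $I_\A$ by disconnected fibers, recalled in Section \ref{S1}. In Section \ref{S2} we show that an unbounded supply of such fibers marks an edge of $P$, and that a marked edge lies on a short belt. In Section \ref{S3} a counting identity shows that the mark spreads to every edge. The main theorem follows in Section \ref{S4}, and Section \ref{S5} contains an example on the cube.

\section{Preliminaries: Semigroups and belts}\label{S1}

Throughout, $\mathbf g=(g_1,\dots,g_r)$ is a fixed list of nonzero vectors which generate the group $M=\Z^4$ and span a pointed cone $K\subset\R^4$. We put $T=\N g_1+\dots+\N g_r$, and we let $P$ be a $3$-polytope over which $K$ is the cone. Faces of $P$ are identified with faces of $K$, the empty face being $\{0\}$. The words vertex, edge and facet always refer to $P$.

\begin{definition}
A curve semigroup on $\mathbf g$ is a semigroup $\A=\pi(T)$, where $\pi:M\to G$ is a surjection onto an abelian group of rank one, and some homomorphism $\deg:G\to\Z$ is positive on all the elements $a_i=\pi(g_i)$.
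\end{definition}

Numerical semigroups correspond to $G=\Z$. Given a field $k$, let $I_\A$ be the kernel of the map $k[X_1,\dots,X_r]\to k[\A]$ sending $X_i$ to the monomial of $a_i$, and let $\rho(\A)$ be its minimal number of $G$-homogeneous generators. The \emph{type} of $\A$ is the cardinality of
$$\PF(\A)=\{f\in G\setminus\A : f+a_i\in\A \text{ for all } i\},$$
and $\A$ is \emph{symmetric} if its type is one. Since $\A$ meets every coset of $\Z a_1$, it contains all elements of large degree. Taking an element of maximal degree in $(s+\A)\setminus\A$, for $s\notin\A$, we obtain
\begin{equation}\label{eq PF}
G\setminus\A=\PF(\A)-\A .
\end{equation}

For $s\in\A$, let $\nabla_s$ be the simplicial complex whose faces are the sets of monomials of $G$-degree $s$ having a common variable. By a result of S.~Eliahou, $I_\A$ has a minimal generator of degree $s$ if and only if $\nabla_s$ is disconnected (\cite{Eliahou}; see \cite[Proposition 6]{OV} for semigroups with torsion). The number of such generators is the number of components of $\nabla_s$ minus one (\cite{BCMP, CKT}).

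We will use the graph $\Gamma_s$ with vertices $\{i: s-a_i\in\A\}$, in which $i\neq j$ are adjacent if $s-a_i-a_j\in\A$. Passing from monomials to their supports identifies the components of $\nabla_s$ with those of $\Gamma_s$, for $s\ne0$. Hence each degree contributes at most $r-1$ minimal generators.

\begin{definition}
A belt of length $\ell\ge3$ of $P$ is a cyclic sequence of $\ell$ distinct facets in which consecutive facets share an edge, and these $\ell$ edges are pairwise disjoint. We say that these edges lie on the belt.
\end{definition}

No edge of a triangular facet lies on a belt. Notice also that \emph{if three facets pairwise share edges and two of these edges are disjoint, then the facets form a belt}, because a vertex common to two of the edges is common to all three.

\begin{lemma}\label{L polytopes}
\begin{itemize}
\item[(a)] If $P$ has at most seven vertices, then it has a triangular facet.
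\item[(b)] If $P$ has at most eight facets and every edge lies on a belt of length three or four, then $P$ is a combinatorial cube.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $f_0,f_1,f_2$ be the face numbers. If there is no triangle, then $2f_1\ge4f_2$ and $2f_1\ge 3f_0$. Euler's formula gives $f_0\ge f_2+2$ and $f_2\ge f_0/2+2$, so $f_0\ge8$.

(b) The dual graph of $P$ is a simple plane graph with at most eight vertices, all of degree at least four. A belt is a cycle of this graph no two of whose edges lie on a common face.

Every $3$-cycle bounds a face. Otherwise it has vertices on both sides. A single vertex on one side would have degree at most three, and two vertices on one side cannot both be adjacent to all three corners. So the graph would have at least nine vertices. In particular, there is no belt of length three.

Take a belt of length four. Each side of it contains a vertex, and one side contains at most two. If it contains exactly one, this vertex is adjacent to the whole cycle. If it contains two, the first is adjacent to at least three vertices of the cycle. Since $3$-cycles bound faces, the second then lies alone inside a $4$-cycle. In both cases we find a vertex $Q$ of degree four whose neighbours form a cycle $Q_1Q_2Q_3Q_4$, and the four faces at $Q$ are triangles.

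The belts through $QQ_1$ and $QQ_2$ must have the form $QQ_1XQ_3$ and $QQ_2X'Q_4$, with $X$ and $X'$ different from the $Q_i$. They cross at $Q$, so they meet again, and $X=X'$. Thus the graph contains an octahedron. All triangles of this octahedron bound faces, so it is the whole graph.
\end{proof}

\section{Local structure of semigroups with many relations}\label{S2}

In this section and the next one we assume the following.
\begin{itemize}
\item[(H)] There are curve semigroups $\A_1,\A_2,\dots$ on $\mathbf g$, of type at most $t$, with $\rho(\A_n)\to\infty$.
\end{itemize}

We pass to the ultraproduct with respect to a nonprincipal ultrafilter, and we denote the resulting objects again by $\A$, $G$, $\pi$ and $\PF(\A)$. The last set still has at most $t$ elements. The ultrapower of a fixed set $Y$ is written $\st Y$, and the elements of $Y$ are called standard. An element of $\st\Z$ is \emph{finite} if it is standard and \emph{infinite} otherwise.

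Besides \L o\'s's theorem we use two well-known facts (see \cite{Goldblatt}).
\begin{itemize}
\item An internal subset of $\st\N$ containing $\N$ contains an infinite element (overspill).
\item An infinite internal set is uncountable, and after removing countably many elements it still contains an infinite internal subset.
\end{itemize}

Choose $\kappa\ge1$ with $\kappa(K\cap M)\subseteq T$, and put
$$N=\kappa M,\qquad C=K\cap N,\qquad H=\Big\{\sum u_ig_i : u_i\in\Z,\ 0\le u_i<\kappa\Big\}.$$
Then $T=H+C$. With the finite sets $A=\pi(H)$ and $B=\PF(\A)-\pi(H)$, equation (\ref{eq PF}) becomes a partition
\begin{equation}\label{eq partition}
G=\big(A+\pi(\st C)\big)\sqcup\big(B-\pi(\st C)\big),
\end{equation}
whose first part is $\A$. Replacing $(A,B)$ by $(-B,-A)$ gives another partition of the same form; we call this \emph{duality}. Apart from Lemma \ref{L start}, the lemmas in Sections \ref{S2} and \ref{S3} use only (\ref{eq partition}), so duality may be applied in their proofs.

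For each facet $F$, fix a linear form $\varphi_F$ which is integral on $N$, nonnegative on $K$, and cuts out $F$. For each face $\Phi$, fix $x_\Phi\in C$ in its relative interior.

Call $\tau\in\st N$ \emph{bounded below} if no $\varphi_F(\tau)$ is negative and infinite. The \emph{carrier} of such a $\tau$ is the intersection of the facets $F$ with $\varphi_F(\tau)$ finite (it is $P$ if there is none). If a facet $F$ contains an intersection of facets $\bigcap F_i$, then $\varphi_F$ is bounded on $K$ by a multiple of $\sum\varphi_{F_i}$. Therefore \emph{$\varphi_F(\tau)$ is finite if and only if $F$ contains the carrier of $\tau$}.

\begin{definition}
For $s\in G$, put $U_s=\{v\in N: s+\pi(v)\in A+\pi(\st C)\}$. A witness of $v\in U_s$ is an element $\tau\in\st C$ with $s+\pi(v)\in A+\pi(\tau)$. A witness of $v\in N\setminus U_s$ is an element $\tau\in\st C$ with $s+\pi(v)\in B-\pi(\tau)$.

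A support of $v$ is a face which is maximal among the carriers of the witnesses of $v$. It is called inner if $v\in U_s$, and outer otherwise.
\end{definition}

\begin{lemma}\label{L basic}
Let $v\in U_s$ and $v'\in N\setminus U_s$.
\begin{itemize}
\item[(a)] Suppose that $v$ has a witness with carrier $\Phi$, and that $m\in N$ satisfies $\varphi_F(m)\ge0$ for all facets $F\supseteq\Phi$. Then $v+m$ lies in $U_s$ and has a witness with carrier $\Phi$. The same holds for $v'$, $v'-m$ and the complement of $U_s$.
\item[(b)] If $x\in C$ and $v-\ell x\in U_s$ for all $\ell\in\N$, then $v$ has a witness whose carrier contains $x$. The same holds for $v'$ if $v'+\ell x\notin U_s$ for all $\ell\in\N$.
\item[(c)] If $v$ and $v'$ have witnesses with carriers $\Phi$ and $\Phi'$, then some facet $F\supseteq\Phi\cup\Phi'$ satisfies $\varphi_F(v')<\varphi_F(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
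For (a), add $m$ to the witness. For (b), overspill gives an infinite $\ell$ and $\tau\in\st C$ such that $\tau+\ell x$ is a witness. If (c) fails, then $m=v'-v+\ell(x_\Phi+x_{\Phi'})$ lies in $C$ for large $\ell\in\N$. By (a), the point $v-\ell x_\Phi+m=v'+\ell x_{\Phi'}$ lies both in $U_s$ and in its complement.
\end{proof}

\begin{definition}
An element $s\in G$ is regular if
\begin{itemize}
\item[(R1)] the carrier of every witness contains an edge;
\item[(R2)] an inner support and an outer support which are both edges are equal or disjoint.
\end{itemize}
\end{definition}

By an \emph{antichain} we mean a subset of $G$ no two elements of which differ by an element of $\pi(\st C\setminus\{0\})$.

\begin{lemma}\label{L regular}
All but countably many elements of an antichain $\Sigma$ are regular.
\end{lemma}

\begin{proof}
A witness whose carrier is empty or a vertex has the form $m+px$, where $m\in N$, $p\in\st\Z$ and $x=x_V$ for a vertex $V$. For fixed $v$, $m$, $x$, a fixed sign and a fixed $a\in A\cup B$, at most one $s\in\Sigma$ satisfies an equation $s+\pi(v)=a\pm\pi(m+px)$. So (R1) fails only countably often.

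Suppose that (R2) fails for $s$. Then there are vertices, represented by $x,y,z\in C$ with $y\ne z$, such that the edge $xy$ is a support of some $v\in U_s$ and the edge $xz$ is a support of some $v'\notin U_s$. By maximality and Lemma \ref{L basic}(b), there is $\ell\ge1$ with
\begin{equation}\label{eq max}
v-\ell(x+y+z)\notin U_s,\qquad v'+\ell(x+y+z)\in U_s .
\end{equation}
The two witnesses differ from standard vectors by combinations of $x,y$ and of $x,z$ with positive infinite coefficients. Hence
\begin{align*}
s+\pi(v)&=a+\pi\big(m+\ell(x+y)+px+qy\big),\\
s+\pi(v')&=b-\pi\big(m'+\ell(x+z)+p'x+q'z\big),
\end{align*}
with $a\in A$, $b\in B$, $m,m'\in C$ and $p,q,p',q'\in\st\N$. By (\ref{eq max}),
\begin{equation}\label{eq forbid}
\pi(px+qy)\notin\pi(\ell z+\st C),\qquad \pi(p'x+q'z)\notin\pi(\ell y+\st C).
\end{equation}

There are countably many choices of $v,v',x,y,z,\ell,m,m',a,b$. It suffices to show that each choice occurs for finitely many $s\in\Sigma$. Assume that one of them occurs infinitely often.

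Since $\Sigma$ is an antichain, the values of $q$ are distinct, and $p$ decreases when $q$ increases. The same is true of $q'$ and $p'$. By the Erd\H{o}s--Szekeres theorem we can choose $s_1,s_2,s_3$ along which $q$ increases and $q'$ is monotone, both by steps of size at least $\ell$. Subtracting the equations above gives, for $i=1,2$,
\begin{equation}\label{eq diff}
\pi\big((q_{i+1}-q_i)y+(q'_{i+1}-q'_i)z\big)=\pi(\lambda_ix),\qquad \lambda_i=p_i-p_{i+1}+p'_i-p'_{i+1}.
\end{equation}

Suppose that $q'$ decreases. If $\lambda_1\ge0$, then (\ref{eq diff}) shows that $\pi(q_2y)\in\pi(\ell z+\st C)$. If $\lambda_1<0$, it shows that $\pi(q_1'z)\in\pi(\ell y+\st C)$. Both contradict (\ref{eq forbid}).

Suppose that $q'$ increases. Then $\lambda_1,\lambda_2>0$ and $\lambda_1+\lambda_2\le p_1+p_1'$, so some $\lambda_i$ is at most $\max(p_1,p_1')$. Since $\pi(\lambda_ix)\in\pi(\ell y+\ell z+\st C)$, this contradicts (\ref{eq forbid}) for $s_1$.
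\end{proof}

\begin{definition}
An edge $E$ is critical for $s$ if $s$ is regular, $E$ is an inner or outer support, and $U_s+x_E\neq U_s$. It is critical if it is critical for uncountably many $s\in G$.
\end{definition}

\begin{lemma}\label{L start}
Some edge of $P$ is critical.
\end{lemma}

\begin{proof}
By (H), there is an infinite internal set $\Sigma\subset\A$ on which $\Gamma_s$ is one and the same disconnected graph. This set is an antichain. Indeed, if $s'=s+a_l+a$ with $a\in\A$ and $\Gamma_{s'}=\Gamma_s$, then $l$ is adjacent in $\Gamma_{s'}$ to every other vertex.

Let $s\in\Sigma$ be regular, and take two factorizations of $s$ supported in different components of $\Gamma_s$. By (R1), each of them has an infinite coordinate, say the $i$-th and the $j$-th. Put $y=\kappa g_i$ and $y'=\kappa g_j$. All the points $-\ell y$ and $-\ell y'$, $\ell\in\N$, lie in $U_s$, whereas $-y-y'\notin U_s$.

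Let $\Psi$ be a support of $-y-y'$. By Lemma \ref{L basic}(b) and (c), there is a facet containing $\Psi$ and $y$ but not $y'$. There is also one containing $\Psi$ and $y'$. So $\Psi$ lies in two facets, and it is an edge by (R1).

Suppose that $U_s+x_\Psi=U_s$. Then $-y-x_\Psi$ and $-y'-x_\Psi$ lie in $U_s$. Choose $l$ with $x_\Psi-g_l\in T$. Then $l$ is equal or adjacent to both $i$ and $j$, a contradiction. Thus $\Psi$ is critical for $s$. The claim follows from Lemma \ref{L regular}, because $P$ has finitely many edges.
\end{proof}

\begin{lemma}\label{L local}
Let $E$ be critical for $s$. Then $E$ lies on a belt of length three or four. Moreover, each facet $F\supset E$ has an edge $E'$ disjoint from $E$ such that, up to duality, one of the following holds:
\begin{itemize}
\item[(i)] $E$ is an inner support and $E'$ is an outer support;
\item[(ii)] $E$ and $E'$ are inner supports, $F$ is an outer support, and no point of $U_s$ has a witness with carrier $F$.
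\end{itemize}
\end{lemma}

\begin{proof}
By duality we may assume that $E$ is a support of some $v_0\in U_s$. Let $F_1$ and $F_2$ be the facets through $E$. Choose $z\notin U_s$ with $z+x_E\in U_s$. Let $\Phi'$ be a support of $z$, and let $\Phi$ be a support of $z+x_E$. By Lemma \ref{L basic}(a), neither of them contains $E$.

By Lemma \ref{L basic}(c) we may assume that
\begin{equation}\label{eq level}
\Phi'\subset F_1\qquad\text{and}\qquad\varphi_{F_1}(z)<\varphi_{F_1}(v_0).
\end{equation}
By (R1) and (R2), $\Phi'$ is an edge disjoint from $E$. So (i) holds for $F_1$.

Since $E$ is a support of $v_0$, Lemma \ref{L basic}(b) gives $\ell\in\N$ with $v_1=v_0-\ell x_{F_1}\notin U_s$. Let $\Psi$ be a support of $v_1$. As $\varphi_{F_1}(v_1)=\varphi_{F_1}(v_0)$, Lemma \ref{L basic}(c) gives $\Psi\subseteq F_2$. The same lemma provides facets
$$F_3\supseteq\Phi\cup\Phi'\qquad\text{and}\qquad F_4\supseteq\Phi\cup\Psi,\quad\text{with } \varphi_{F_4}(v_1)<\varphi_{F_4}(z+x_E).$$
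Note that $F_3\ne F_2$.

\emph{Case 1: $\Psi\supseteq E$.} Then $F_4$ is $F_1$ or $F_2$, and (\ref{eq level}) excludes $F_1$. Hence $\Phi$ is an edge of $F_2$ different from $E$, and $F_3\neq F_1$. The facets $F_1,F_2,F_3$ pairwise share the edges $E,\Phi,\Phi'$, so they form a belt. In particular, $\Phi$ is disjoint from $E$.

If $\Psi=E$, the dual of (i) holds for $F_2$ with $E'=\Phi$. If $\Psi=F_2$, then (ii) holds for $F_2$ with $E'=\Phi$. The last condition in (ii) follows from Lemma \ref{L basic}(c), because $\Phi'\not\subset F_2$.

\emph{Case 2: $\Psi\not\supseteq E$.} Then $\Psi$ is an edge of $F_2$ disjoint from $E$, so (i) holds for $F_2$, and $F_4\neq F_1$.

If $F_3=F_1$, then $\Phi$ is an edge of $F_1$ different from $E$. In this case $F_4\neq F_2$, and $F_1,F_2,F_4$ form a belt. The case $F_4=F_2$ is symmetric. If $F_3=F_4$, then $F_1,F_2,F_3$ form a belt.

Otherwise the four facets are distinct, and consecutive members of $F_1,F_2,F_4,F_3$ meet in the edges $E,\Psi,\Phi,\Phi'$. By (R2), $\Phi$ is disjoint from $\Psi$ and $\Phi'$. Finally, $E\cap\Phi\subseteq F_1\cap F_3=\Phi'$ and $\Psi\cap\Phi'\subseteq F_1\cap F_2=E$, so these two intersections are empty as well. We obtain a belt of length four.
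\end{proof}

\section{Propagation along a facet}\label{S3}

The aim of this section is to prove that every edge is critical. We fix a facet $F$ with edges $E_1,\dots,E_n$ in cyclic order, where $n\ge4$. Let $F_j$ be the other facet through $E_j$, and put $\psi_j=\varphi_{F_j}$ and $\psi=(\psi_1,\dots,\psi_n)$. We will count lattice points while the edges of $F$ are displaced independently, as one does with the homogeneous coordinates of a toric variety (\cite{Cox}).

The following observation will be used several times.

\begin{lemma}\label{L thin}
Let $\nu\in N$ and $\sigma,\sigma'\in\st N$ satisfy $s\in A+\pi(\sigma)$ and $s-\pi(\nu)\in B-\pi(\sigma')$. If $\varphi_{F'}(\sigma+\sigma')$ is positive and infinite for every facet $F'\ne F$, then $\varphi_F(\sigma+\sigma')<\varphi_F(\nu)$.
\end{lemma}

\begin{proof}
Otherwise $\sigma+\sigma'-\nu\in\st C$, and $A+\pi(\sigma+\sigma'-\nu)$ meets $B$. This contradicts (\ref{eq partition}).
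\end{proof}

The hypothesis holds when $\sigma$ and $\sigma'$ are bounded below and their carriers are two different edges of $F$, or one of the carriers is $F$.

Given $\nu\in N$, put $L=\{\tau\in\st N: 0\le\varphi_F(\tau)\le\varphi_F(\nu)\}$. For $s\in G$ and $c\in\Z^n$ we define $\alpha(s,c),\beta(s,c)\in\{0,1\}$ by
\begin{align*}
\alpha(s,c)=1&\iff s\in A+\pi(\tau)\ \text{ for some $\tau\in L$ with }\psi(\tau)\ge -c,\\
\beta(s,c)=1&\iff s-\pi(\nu)\in B-\pi(\tau)\ \text{ for some $\tau\in L$ with }\psi(\tau)\ge c .
\end{align*}
The conditions on $\tau$ define a polyhedron with recession cone $F$. Therefore such a $\tau$ is bounded below, its carrier is a face of $F$, and $\tau+m\in\st C$ for some $m\in C\cap F$.

The function $\alpha$ is increasing in $c$, and $\beta$ is decreasing. For $x\in N\cap F$ we have
\begin{equation}\label{eq shift}
\alpha(s+\pi(x),c)=\alpha(s,c+\psi(x)),\qquad \beta(s+\pi(x),c)=\beta(s,c+\psi(x)).
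\end{equation}
The definitions and (\ref{eq shift}) extend to nonstandard $c$ and $x$.

Put $w=\alpha\beta$. In each $\A_n$, the condition $w(s,c)=1$ bounds $\deg s$ from both sides. So $W(c)=\sum_s w(s,c)\in\st\N$ is well defined, and $W(c+\psi(x))=W(c)$ by (\ref{eq shift}). Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, and write
$$\Delta_{jk}w(s,c)=w(s,c+e_j+e_k)-w(s,c+e_j)-w(s,c+e_k)+w(s,c),$$
and similarly for $W$.

\begin{definition}
The edge $E_j$ is active in $F$ if there are $\nu\in N$, $c\in\Z^n$ and an edge $E_k$ disjoint from $E_j$ such that $\Delta_{jk}w(s,c)<0$ for infinitely many $s\in G$.
\end{definition}

Duality exchanges $\alpha$ and $\beta$ through $(s,c)\mapsto(\pi(\nu)-s,-c)$, so it preserves activity.

\begin{lemma}\label{L identity}
If one edge is active in $F$, then all edges of $F$ are.
\end{lemma}

\begin{proof}
Fix $\nu$. We claim that, for disjoint $E_j,E_k$ and fixed $c$, only finitely many $s$ satisfy $\Delta_{jk}w(s,c)>0$.

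If $w=1$ at both $c$ and $c+e_j+e_k$, then $w=1$ at all four points, by monotonicity. So a positive value requires $w=1$ at exactly one of these two points, and $w=0$ at $c+e_j$ and $c+e_k$. Up to duality, $\alpha(s,c+e_j+e_k)=1$ and $\alpha(s,c+e_j)=\alpha(s,c+e_k)=0$. The corresponding $\tau$ has $\psi_j(\tau)=-c_j-1$ and $\psi_k(\tau)=-c_k-1$. As $E_j\cap E_k=\{0\}$, it lies in a fixed bounded polyhedron. Since $A$ is finite, the claim follows.

Consequently $\Delta_{jk}W(c)$ is either finite or negative and infinite. The second case occurs exactly when $\Delta_{jk}w(s,c)<0$ for infinitely many $s$.

Let $x$ and $x'$ in $C$ represent the vertices $E_{j-1}\cap E_j$ and $E_{j+1}\cap E_{j+2}$. Put $q=\psi_{j+1}(x)>0$ and $p=\psi_j(x')>0$, and consider
$$Q(c)=W(c+pe_j+qe_{j+1})-W(c+pe_j)-W(c+qe_{j+1})+W(c).$$
The function $V(c)=W(c+pe_j)-W(c)$ is invariant under translation by $\psi(x)$. Hence
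$$-Q(c)=V(c+\psi(x))-V(c+qe_{j+1}).$$
The $k$-th coordinate of $\psi(x)-qe_{j+1}$ is zero for $k=j-1,j,j+1$, and positive for all other $k$. Telescoping, we write $-Q(c)$ as a fixed finite sum of terms $\Delta_{jk}W(c+u)$ with $u\in\Z^n$. The indices $k$ which occur are exactly those with $E_k$ disjoint from $E_j$.

Thus $E_j$ is active in $F$ if and only if $Q(c)$ is infinite for some $\nu$ and $c$. Using $x'$ in place of $x$, we get the same criterion for $E_{j+1}$.
\end{proof}

It remains to compare active edges with critical ones.

\begin{lemma}\label{L critact}
If $E_j$ is critical, then it is active in $F$.
\end{lemma}

\begin{proof}
Let $E_j$ be critical for $s$. We will find $v,\nu\in N$, $c\in\Z^n$ and $E_k$ disjoint from $E_j$ with $\Delta_{jk}w(s+\pi(v),c)<0$. This suffices, because there are uncountably many such $s$ and only countably many choices of $v,\nu,c,k$. By duality we may assume that (i) or (ii) of Lemma \ref{L local} holds.

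In case (i), let $v\in U_s$ and $v'\notin U_s$ have supports $E_j$ and $E'$. In case (ii), let $v'\notin U_s$ have support $F$. By Lemma \ref{L basic}(a) we can then choose $v\in U_s$ having both a witness with carrier $E_j$ and a witness with carrier $E'$.

Put $\nu=v-v'$ and $s'=s+\pi(v)$. By Lemma \ref{L thin}, all the witnesses just mentioned lie in $L$.

In both cases $v$ has no witness with carrier $F$. By overspill, there is therefore $R\in\N$ with $\alpha(s',(-R,\dots,-R))=0$. Let $c(p,q)$ be the vector with $c_j=p$, $c_{j-1}=c_{j+1}=-R$, and all other coordinates equal to $q$. Abbreviate $w(s',c(p,q))$ to $w[p,q]$, and likewise for $\alpha$ and $\beta$. Then $w[-R,-R]=0$. For every $R'\in\N$, the chosen witnesses give $w[R',-R]=1$. We will show that, for some $R'$,
\begin{equation}\label{eq rect}
w[R',R']-w[-R,R']-w[R',-R]+w[-R,-R]<0 .
\end{equation}
The left side is a sum of terms $\Delta_{jk}w(s',c)$ with $E_k$ disjoint from $E_j$, so this completes the proof.

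In case (ii), the witness with carrier $E'$ and the witness of $v'$ give $w[-R,R']=1$, and (\ref{eq rect}) follows.

In case (i), it is enough to see that $\beta[R',R']=0$ for some $R'$. Otherwise, overspill gives $\sigma\in L$ with $s'-\pi(\nu)\in B-\pi(\sigma)$, such that $\psi_{j\pm1}(\sigma)\ge-R$ and all other $\psi_l(\sigma)$ are positive and infinite. The carrier of $\sigma$ is then $F$, $E_{j-1}$ or $E_{j+1}$.

For a suitable $m\in C\cap F$, the element $\sigma+m$ is a witness of $v'-m$. So some support of $v'-m$ contains $E_{j-1}$ or $E_{j+1}$. By Lemma \ref{L basic}(c), this support lies in a facet containing $E_j$, hence in $F$. By (R2) it is not an edge, so it is $F$. By Lemma \ref{L basic}(a), $v'$ then has a witness with carrier $F$. This is impossible, since $E'$ is a support of $v'$.
\end{proof}

\begin{lemma}\label{L actcrit}
If $E_j$ is active in $F$, then it is critical.
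\end{lemma}

\begin{proof}
Fix $\nu,c,k$ as in the definition of activity. We use the subscripts $0,j,k,jk$ for the values of $\alpha,\beta,w$ at $c$, $c+e_j$, $c+e_k$, $c+e_j+e_k$.

Suppose that $\Delta_{jk}w(s,c)<0$. Then $w_j=1$ or $w_k=1$, so $\alpha_{jk}=\beta_0=1$. If $w_j=w_k=1$, then $\alpha_0=0$ or $\beta_{jk}=0$. If exactly one of $w_j,w_k$ is $1$, then $\alpha_0=\beta_{jk}=0$. Duality exchanges $\alpha$ with $\beta$, and the subscripts $0$ with $jk$ and $j$ with $k$. So we may assume that there is an infinite internal set $\Sigma_0$ on which
$$\alpha_j=\beta_j=1,\qquad \alpha_0=0,$$
and on which either (I) $\beta_{jk}=0$ throughout, or (II) $\alpha_k=1$ throughout.

\emph{Step 1: no two elements of $\Sigma_0$ differ by $\pi(u)$ with $0\neq u\in\st C\cap\st F$.} Let $s$ and $s'=s+\pi(u)$ be such elements. We have $\psi(u)\ge e_j$ or $\psi(u)\ge e_k$. In the first case, (\ref{eq shift}) gives $\alpha(s',c)\ge\alpha(s,c+e_j)=1$. In the second case, it gives $\beta(s',c+e_j)\le\beta(s,c+e_j+e_k)=0$ under (I), and $\alpha(s',c)\ge\alpha(s,c+e_k)=1$ under (II). Each of these is a contradiction.

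\emph{Step 2: carriers.} For $s\in\Sigma_0$, let $\tau,\tau'\in L$ realize $\alpha_j=1$ and $\beta_j=1$. Under (II), let $\tau''\in L$ realize $\alpha_k=1$.

Since $\alpha_0=0$, the numbers $\psi_j(\tau)$ and $\psi_k(\tau'')$ are finite. Under (I), so is $\psi_k(\tau')$. By Step 1 and the first paragraph of the proof of Lemma \ref{L regular}, only countably many $s\in\Sigma_0$ admit such an element whose carrier is empty or a vertex. We pass to an infinite internal subset $\Sigma_1$ avoiding them.

For $s\in\Sigma_1$, the carrier of $\tau$ is $E_j$, and the carrier of $\tau'$ contains an edge. Under (I) the carrier of $\tau'$ is $E_k$, and under (II) the carrier of $\tau''$ is $E_k$.

\emph{Step 3: $\Sigma_1$ contains an infinite internal antichain.} Let $s$ and $s'=s+\pi(u)$ lie in $\Sigma_1$, where $0\ne u\in\st C$. By Step 1, $\varphi_F(u)\ge1$. Let $\sigma'$ be the element $\tau'$ attached to $s'$. Let $\sigma$ be an element $\tau$ or $\tau''$ attached to $s$ whose carrier differs from that of $\sigma'$. Lemma \ref{L thin}, applied to $s'$, $\sigma+u$ and $\sigma'$, gives $\varphi_F(u)<\varphi_F(\nu)$.

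Hence the chains in $\Sigma_1$ have bounded standard length. Grouping the elements by height, we write $\Sigma_1$ as a finite union of internal antichains, one of which is infinite. By Lemma \ref{L regular}, $\Sigma_1$ contains uncountably many regular elements.

\emph{Step 4: $E_j$ is critical for every regular $s\in\Sigma_1$.} Choose $m\in C\cap F$ such that $\tau+m$, $\tau'+m$ and, under (II), $\tau''+m$ lie in $\st C$. Then $m\in U_s$ and $v'=-\nu-m\notin U_s$.

The point $m$ has no witness $\sigma$ with carrier $F$. Indeed, Lemma \ref{L thin} would give $\sigma-m\in L$, and then $\alpha_0=1$. In the same way, under (I) the point $v'$ has no witness with carrier $F$, because $\beta_{jk}=0$.

Suppose that $U_s+x_{E_j}=U_s$, and put $y=x_{E_j}+x_{E_k}$. By Lemma \ref{L basic}(a), for all $\ell\in\N$ we have $v'+\ell y\notin U_s$ under (I), and $m-\ell y\in U_s$ under (II). As $y$ is interior to $F$, Lemma \ref{L basic}(b) and (c) give a witness with carrier $F$, contrary to the previous paragraph. So $U_s+x_{E_j}\neq U_s$.

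Finally, a support of $m$ containing $E_j$ is $E_j$ or $F_j$. In the first case we are done. In the second case, Lemma \ref{L basic}(c) shows that every witness of $v'$ has its carrier in $F_j$. Thus the carrier of $\tau'$ is $F\cap F_j=E_j$, and (II) holds. A support of $v'$ containing $E_j$ lies in a facet together with the carrier $E_k$ of $\tau''+m$. So it is not $F_j$, and $E_j$ is an outer support.
\end{proof}

\begin{proposition}\label{P all}
Under hypothesis {\rm(H)}, every edge of $P$ is critical.
\end{proposition}

\begin{proof}
By Lemma \ref{L start} there is a critical edge. If a facet contains a critical edge, then it has at least four edges by Lemma \ref{L local}. All of them are critical, by Lemmas \ref{L critact}, \ref{L identity} and \ref{L actcrit}. The dual graph of $P$ is connected, so the claim follows.
\end{proof}

\section{Bounds for the number of relations}\label{S4}

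We can now prove the main result. The bound on the number of facets uses the parity argument of Doignon, Bell and Scarf for lattice-free convex sets (\cite{Doignon, Bell, Scarf}).

\begin{theorem}\label{Th main}
Suppose that $\rho$ is unbounded on the curve semigroups on $\mathbf g$ of type at most $t$. Then:
\begin{itemize}
\item[(a)] every edge of $P$ lies on a belt of length three or four;
\item[(b)] $P$ has at most $8t$ facets;
\item[(c)] if $t=1$, then $P$ is a combinatorial cube.
\end{itemize}
\end{theorem}

\begin{proof}
Hypothesis (H) holds, so (a) follows from Proposition \ref{P all} and Lemma \ref{L local}.

To prove (b), let $F$ be a facet. By the same two results, there are $s\in G$, $v\in U_s$ and $v'\notin U_s$, with witnesses $\tau$ and $\tau'$, such that $\tau+\tau'$ has carrier $F$. Write
$$s+\pi(v)=\pi(h+\tau),\qquad s+\pi(v')=f_F-\pi(h'+\tau'),$$
with $h,h'\in H$ and $f_F\in\PF(\A)$. The element $\theta_F=\tau+\tau'+h+h'+v'-v$ of $\st M$ satisfies $\pi(\theta_F)=f_F$. Moreover, $\varphi_F(\theta_F)$ is finite, and $\varphi_{F'}(\theta_F)$ is positive and infinite for every other facet $F'$.

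For each $\A_n$, the kernel of $\pi$ is free of rank three. Hence the internal kernel $\Lambda$ satisfies $|\Lambda/2\Lambda|=8$. If $P$ had more than $8t$ facets, there would be facets $F\neq F'$ with $f_F=f_{F'}$ and $\theta_F-\theta_{F'}\in2\Lambda$.

Then $\theta=(\theta_F+\theta_{F'})/2$ lies in $\st M$, satisfies $\pi(\theta)=f_F$, and all facet forms are positive and infinite on it. Since $H$ meets every coset of $N$ in $M$, we get $\theta\in H+\st C$. So $f_F\in\A$, a contradiction.

Part (c) follows from (a), (b) and Lemma \ref{L polytopes}(b).
\end{proof}

In terms of curves, the theorem reads as follows.

\begin{corollary}\label{Cor curves}
Let $Y\subseteq\mathbb A^r$ be the affine toric fourfold parametrized by $\mathbf g$, and consider the monomial curves $(z^{a_1},\dots,z^{a_r})$, with all $a_i>0$, which are contained in $Y$.
\begin{itemize}
\item[(a)] If $P$ is not a combinatorial cube, then the Gorenstein ones have a bounded number of minimal equations.
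\item[(b)] If $P$ has a triangular facet, then their number of minimal equations is bounded in terms of $Y$ and the Cohen--Macaulay type.
\end{itemize}
\end{corollary}

\begin{proof}
We may assume that $\gcd(a_1,\dots,a_r)=1$. The curve lies in $Y$ if and only if every linear relation among the $g_i$ holds among the $a_i$. Then $g_i\mapsto a_i$ defines a surjection $\pi:M\to\Z$, and Theorem \ref{Th main} applies.
\end{proof}

\begin{corollary}\label{Cor seven}
For all $D,t\ge1$ there is a constant $\gamma(D,t)$ with the following property. Let $\A=\N a_1+\dots+\N a_r$ be a numerical semigroup of type at most $t$, with $4\le r\le7$. Suppose that $a_1,\dots,a_r$ satisfy $r-4$ linearly independent relations with integer coefficients of absolute value at most $D$. Then $\rho(\A)\le\gamma(D,t)$.
\end{corollary}

\begin{proof}
Let $\Lambda_0\subset\Z^r$ be the saturation of the lattice spanned by the given relations; there are finitely many possibilities for it. The images of the unit vectors generate $\Z^r/\Lambda_0\cong\Z^4$. They are nonzero and span a pointed cone, because they are mapped to the positive integers $a_i$. Their polytope has at most seven vertices, so it has a triangular facet by Lemma \ref{L polytopes}(a). Now apply Theorem \ref{Th main}(a).
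\end{proof}

For $r=5$ and $t=1$, the relation $a_1+a_2=a_3+a_4$ of \cite{Br79} may therefore be replaced by any fixed relation, at the price of an unspecified constant.

\section{An example on the cube}\label{S5}

We close by showing that the exception in Theorem \ref{Th main}(c) does occur. The groups in this example have torsion, so its semigroups are not numerical.

Let $\mathbf g$ consist of the eight vectors $(1,\varepsilon)$ with $\varepsilon\in\{0,1\}^3$, so that $P$ is the unit cube. Fix $k\ge2$. Let $\Lambda\subset k\Z^3$ be the lattice of vectors whose coordinate sum is divisible by $2k$, and put $\Lambda'=k\Z^3\setminus\Lambda$. Let $\A$ be the image of $T$ in $G=\Z\oplus\Z^3/\Lambda$.

Write $d$ for the distance in the maximum norm, and $\mathbf 1=(1,1,1)$. Since $T$ consists of the points $(n,v)$ with $v\in[0,n]^3\cap\Z^3$,
$$(n,v)\in\A\iff d\big(v-\tfrac n2\mathbf 1,\Lambda\big)\le\tfrac n2 .$$

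For $x\in\R^3$, a nearest point of $k\Z^3$ lies in $\Lambda$ or in $\Lambda'$, at some distance $\delta\le k/2$. Every point of the other set differs from it in some coordinate, and so it is at distance at least $k-\delta$. This value is attained by changing a coordinate in which the distance is $\delta$. Hence
$$d(x,\Lambda)+d(x,\Lambda')=k .$$
The number $d(v-\frac n2\mathbf 1,\Lambda)$ lies in $\frac n2+\Z$. Therefore
$$(n,v)\notin\A\iff d\big(v-\tfrac n2\mathbf 1,\Lambda'\big)\le\tfrac{2k-2-n}{2}\iff f-(n,v)\in\A,$$
where $f=\big(2k-2,\,(k-1)\mathbf 1+(k,0,0)\big)$. Thus $\PF(\A)=\{f\}$, and $\A$ is symmetric.

For $0<i<k$, the only points of $[0,k]^3$ congruent to $(i,0,0)$ modulo $\Lambda$ are $(i,0,0)$ and $(i,k,k)$. So there are exactly two monomials of degree $(k,(i,0,0))$, and they are coprime. By \cite[Corollary 7]{OV}, their difference
$$X_{000}^{\,k-i}X_{100}^{\,i}-X_{011}^{\,k-i}X_{111}^{\,i}$$
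is an indispensable binomial of $I_\A$. Hence $\rho(\A)\ge k-1$, and $\rho$ is unbounded on the symmetric curve semigroups on the cube.

\end{document}
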